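\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The maximal number of independent sets\\ in triangle-free linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\large Abstract}

\vspace{4mm}
Fix $k\ge3$ and $1\le j<k$, and let $H$ be a triangle-free linear $d$-regular $k$-uniform hypergraph on $n$ vertices. We prove that the number of vertex sets meeting every edge in at most $j$ vertices does not exceed
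$$
2^{\frac{jn}{k}+(\min\{j,k-j\}+o(1))\frac{n}{kd}}
$$
as $d\to\infty$, and that the constant $\min\{j,k-j\}$ is best possible for all $j$ and $k$. In particular, the conjecture of Cohen, Perkins, Sarantis and Tetali holds for triangle-free hypergraphs of large degree. The bound follows from an inverse theorem for arbitrary linear hypergraphs: a larger constant is possible only if a positive proportion of the vertices is covered by dense triple systems on $O(d)$ points. We also find the sharp constant when a cycle of any other fixed length is forbidden.

\section{Introduction}

We study how many independent sets a regular hypergraph can have. Let $H=(V,E)$ be $k$-uniform and let $1\le j<k$. A set $W\subseteq V$ is \emph{$j$-independent} if $|W\cap e|\le j$ for every $e\in E$, and $i_j(H)$ denotes the number of such sets. The case $j=k-1$ gives the usual independent sets, and $j=1$ gives the strong ones. The hypergraph is \emph{linear} if two distinct edges have at most one common vertex. A \emph{cycle} of length $\ell\ge3$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where $v_{\ell+1}=v_1$. A \emph{triangle} is a cycle of length $3$. Logarithms are binary.

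\subsection{Related work: regular linear hypergraphs}

Kahn \cite{Kahn} and Zhao \cite{Zhao} proved that a $d$-regular graph on $n$ vertices has at most $(2^{d+1}-1)^{n/(2d)}$ independent sets. An analogue for arbitrary regular hypergraphs was conjectured in \cite{BBN} and proved in \cite{CFGY}. Its extremal examples are far from linear, and linear hypergraphs have many fewer independent sets. For a linear $d$-regular $k$-uniform $H$ on $n$ vertices, the container method \cite{ST,BS} gives
$$
\frac{\log i_j(H)}{n}\le\frac jk+O_k\left(d^{-\frac1{j+1}}\log^{\frac{2j}{j+1}}d\right).
$$
For $j=1$, Ordentlich and Roth \cite{OR} obtained the error term $O_k(d^{-1}\log^2d)$. Any $k$-partite example shows that the main term $j/k$ is correct, so the problem is to find the second term. Cohen, Perkins, Sarantis and Tetali \cite{CPST} proposed the following answer.

\begin{conjecture}\label{conj}
For $j\in\{1,k-1\}$, every linear $d$-regular $k$-uniform hypergraph $H$ on $n$ vertices satisfies
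$$
\frac{\log i_j(H)}n\le\frac jk+\frac{\log k}{kd}.
$$
\end{conjecture}

For $k=3$ the motivating example is the hypergraph of solutions of $x+y=z$ on three copies of $\Z/d\Z$. Semchankau, Shabanov and Shkredov \cite{SSS} showed that it has $3\cdot4^d+d3^{d+1}+O((3-c)^d)$ independent sets, for some $c>0$; see also \cite{ABG}. Thus it attains the conjectured second term, and exceeds the literal bound by an exponentially small amount.

The upper bounds of \cite{CPST} concern triangle-free linear hypergraphs, which are called \emph{cross-edge free} there. For this class they give the error term $O_k(d^{-1/(k-1)})$ when $j=k-1$, and $O(1/d)$ when $k=3$ and $j=1$. The occupancy method used there was developed further in \cite{STZ}. To our knowledge, the sharp constant for this class was not known for any $k\ge3$.

\subsection{Statement of the results}

Throughout, $k\ge3$ and $1\le j<k$ are fixed, and
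$$
\mu=\min\{j,k-j\}.
$$

\begin{theorem}\label{t:main}
Every triangle-free linear $d$-regular $k$-uniform hypergraph $H$ on $n$ vertices satisfies
\begin{equation}\label{f:main}
\frac{\log i_j(H)}n\le\frac jk+\frac{\mu+o(1)}{kd},
\end{equation}
where $o(1)\to0$ as $d\to\infty$, uniformly in $H$. For every $d$ there is such a hypergraph with $n^{-1}\log i_j(H)\ge j/k+(\mu-O_k(2^{-d}))/(kd)$.
\end{theorem}

For $j\in\{1,k-1\}$ we have $\mu=1<\log k$. Hence Conjecture \ref{conj} holds for triangle-free hypergraphs with $d\ge d_0(k)$, and the correct constant in this class is $1$ in place of $\log k$.

The addition table of a group violates \eqref{f:main}. Our second result says that every linear hypergraph which violates it contains many pieces resembling such a table. Call a set $S\subseteq V$ \emph{$K$-dense} if $|S|\le Kd$ and at least $d^2/K$ edges have three or more vertices in $S$.

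\begin{theorem}\label{t:inverse}
For every $\eps>0$ there is $K=K(k,\eps)$ with the following property. Let $H$ be a linear $d$-regular $k$-uniform hypergraph on $n$ vertices, with $d\ge K$ and
\begin{equation}\label{f:many}
\frac{\log i_j(H)}n\ge\frac jk+\frac{\mu+\eps}{kd}.
\end{equation}
Then $H$ contains pairwise disjoint $K$-dense sets covering at least $n/K$ vertices.
\end{theorem}

The proof uses entropy, as does Kahn's. It has three steps. In section \ref{s:free} we bound the second term by the information needed to locate the vertices that can be added to or removed from a random $j$-independent set. Describing a set through a small sample goes back to Kleitman and Winston \cite{KW}, and exposure in random order is due to Radhakrishnan \cite{Rad}. We also use the idea of the pinning lemma of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}, which was applied to partition functions in \cite{JKR}. In section \ref{s:star} we prove a rigidity lemma for Boolean random variables with constant sum. In section \ref{s:proof} we use it to show that, in the absence of dense sets, the undecided vertices of a typical edge split into complementary pairs. This gives the constant $\mu$. Section \ref{s:cycles} treats cycles of other lengths.

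\section{Reduction to the free vertices}\label{s:free}

In this section $H$ is any linear $d$-regular $k$-uniform hypergraph, and $d$ is large in terms of $k$. Implied constants depend only on $k$, and $o(\cdot)$ is uniform in $H$. We write $\HH$ for entropy, $\II$ for mutual information and $h$ for the binary entropy function. When a vertex $v$ or an edge $e$ is not specified, $(v,e)$ is a uniformly random incident pair. Both $v$ and $e$ are then uniform.

Let $W$ be a uniformly random $j$-independent set and let $X=(X_v)_{v\in V}$ be its indicator vector, so that $\HH(X)=\log i_j(H)$. An edge $e\ni v$ \emph{blocks} $v$ if $|W\cap(e\setminus v)|=j$. Let $B_v$ be the number of edges blocking $v$. Call $v$ \emph{free} if $B_v=0$, and let $F_v$ be the indicator of this event. Then
$$
X_v\le F_v,\qquad \HH(X_v\mid X_{V\setminus v})=\PP(F_v=1).
$$

For $v\in e$, let $B_v^e$ count the edges other than $e$ which block $v$, and put $L_e=\{v\in e:B_v^e=0\}$. By linearity, the numbers $B_v^e$ depend only on $W\setminus e$. Given $W\setminus e$, the set $W\cap e$ is uniform among the subsets of $L_e$ of size at most $j$. If $|L_e|\le j$, then $L_e$ is exactly the set of free vertices of $e$. Put
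$$
\delta=\PP(|L_e|<j),\qquad \beta=\PP(|L_e|>j),\qquad \rho=\delta+d^{-2},
$$
$$
f=\PP(F_v=1),\qquad \xi=\PP\Big(\sum_{u\in e}F_u\ne j\Big),\qquad c_0=2^{-k-4}.
$$

\begin{lemma}\label{l:blocking}
We have
$$
\PP(1\le B_v\le c_0d)\le4\rho,\qquad \beta\ll\rho/d,\qquad f\le\frac{j-\delta}k+\beta,\qquad \xi\le2\rho.
$$
\end{lemma}

\begin{proof}
Let $\pi_b=\PP(B_v=b)$ and $\delta_b=\PP(B_v^e=b,\ |L_e|<j)$. If $B_v^e\ge1$ and $|L_e|\ge j$, then $v\notin L_e$, and $e$ blocks $v$ with conditional probability at least $2^{-k}$ given $W\setminus e$. Hence, for $b\ge1$,
$$
\Big(1-\frac bd\Big)\pi_b\le\PP(B_v^e=b)\le\delta_b+2^k\,\PP(B_v^e=b,\ e\text{ blocks }v)=\delta_b+2^k\,\frac{b+1}d\,\pi_{b+1}.
$$
For $1\le b\le2c_0d$ this gives $\pi_b\le2\delta_b+\pi_{b+1}/2$. Iterating $\lfloor c_0d\rfloor$ times and summing over $1\le b\le c_0d$, we get
$$
\PP(1\le B_v\le c_0d)\le4\delta+2^{-\lfloor c_0d\rfloor}\le4\rho .
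$$

If $|L_e|>j$, then $|W\cap e|=j$ with conditional probability at least $2^{-k}$. In that case some vertex of $L_e\setminus W$ is blocked by $e$ alone. Thus $2^{-k}\beta/k\le\pi_1/d\le4\rho/d$. Finally, $kf=\E\sum_{u\in e}F_u\le j-\delta+k\beta$ and $\xi\le\delta+\beta$.
\end{proof}

We now reveal the values $F_v$ gradually. Sample each vertex at the times of a Poisson process of rate $1/d$, independently of the other vertices and of $W$. Let $\Pi_t$ be the multiset of vertices sampled by time $t$. Put
$$
\mathcal F_t=(\Pi_t,F_{\Pi_t}),\qquad \varphi(t)=\frac1n\sum_v\HH(F_v\mid\mathcal F_t).
$$
For a bounded function $G$ on multisets, $\frac{d}{dt}\E G(\Pi_t)=\frac1d\sum_z\E[G(\Pi_t+z)-G(\Pi_t)]$. Consequently,
\begin{equation}\label{f:derivative}
\HH(F_{\Pi_t}\mid\Pi_t)=\frac nd\int_0^t\varphi,\qquad
-\varphi'(t)=\frac1{nd}\sum_{v,z\in V}\II(F_v;F_z\mid\mathcal F_t).
\end{equation}
In particular, $\varphi$ is nonincreasing and takes values in $[0,1]$.

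\begin{lemma}\label{l:decay}
There is $t_1\ge0$ such that $\varphi(t_1)\ll\rho\log d$, and $\varphi(t)\ll t^{-2}$ for $0<t<t_1$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and a value of $\mathcal F_t$, and work with the conditional law. Let $q_v$ be the probability of the less likely value of $F_v$, and let $\xi_e$ be the probability that $\sum_{u\in e}F_u\ne j$. We claim that
\begin{equation}\label{f:edge}
q:=\max_{v\in e}q_v\le4k\xi_e+64k^2\sum_{u,v\in e,\ u\ne v}\II(F_u;F_v).
\end{equation}
Let $v$ attain the maximum, and suppose that $q>4k\xi_e$. Then
$$
\sum_{u\in e\setminus v}\Cov(F_u,F_v)=\Cov\Big(\sum_{u\in e}F_u-j,\ F_v\Big)-\Var F_v\le k\xi_e-\frac q2\le-\frac q4 .
$$
So $|\Cov(F_u,F_v)|\ge q/(4k)$ for some $u\in e\setminus v$. Let $a$ be the probability that $F_u$ and $F_v$ both take their less likely values, and let $b=q_uq_v$. Then $a,b\le q$ and $|a-b|=|\Cov(F_u,F_v)|$. Relative entropy dominates the squared Hellinger distance, so
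$$
\II(F_u;F_v)\ge(\sqrt a-\sqrt b)^2\ge\frac{(a-b)^2}{4q}\ge\frac q{64k^2}.
$$
This proves \eqref{f:edge}.

Let $\bar q(t)$ be the mean of $q_v$ over $v$ and $\mathcal F_t$. Each pair of vertices lies in at most one of the $nd/k$ edges. Averaging \eqref{f:edge} and using \eqref{f:derivative} therefore gives $\bar q(t)\le C(\rho-\varphi'(t))$ with $C=C(k)$. By concavity, $\varphi\le h(\bar q)$.

The function $\bar q$ is continuous and tends to zero, so there is a first time $t_1$ with $\bar q(t_1)\le2C\rho$. Since $\rho\ge d^{-2}$, we have $\varphi(t_1)\ll\rho\log d$. For $t<t_1$ we have $\varphi>0$ and $-\varphi'\ge\bar q/(2C)\gg\varphi^{3/2}$, because $h(x)\ll x^{2/3}$. Thus $(\varphi^{-1/2})'\gg1$, and the lemma follows.
\end{proof}

Next we reveal $X$ itself. Let $Q_s$ contain each vertex independently with probability $s$, independently of everything above. An entropy involving $Q_s$ is computed for the fixed set, and $\E$ averages over this set. Define
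$$
g(s)=\frac1n\sum_v\E\,\HH(X_v\mid X_{Q_s\setminus v}).
$$
Then $g$ is nonincreasing, $g(1)=f$, and $\frac{d}{ds}\E\,\HH(X_{Q_s})=ng(s)$. Put $\sigma=\log^{-2}d$.

\begin{lemma}\label{l:late}
For $\sigma\le s\le1$ we have $g(s)\le f+4(1-s^j)\rho+d^{-2}$. Moreover, $g(2\sigma)\le j/k+o(\rho)$.
\end{lemma}

\begin{proof}
Say that $e$ blocks $v$ \emph{visibly} if $|W\cap Q_s\cap(e\setminus v)|=j$. Such an edge certifies that $X_v=0$. Given $W$, the edges blocking $v$ are visible independently, each with probability $s^j$. Therefore
$$
g(s)\le f+\sum_{b\ge1}\PP(B_v=b)(1-s^j)^b .
$$
The first assertion follows from Lemma \ref{l:blocking} and the bound $(1-\sigma^j)^{c_0d-1}\le d^{-2}$.

For the second, put $m=\lceil\log d\rceil$ and $\eta=\sigma/m$. We have $g(\sigma)-g(2\sigma)\le5\rho$, so some $s\in[\sigma,2\sigma-\eta]$ satisfies $g(s)-g(s+\eta)\le5\rho/m$. Let $Q=Q_s$, and let $Q'$ be an independent copy of $Q_\eta$. With probability $1-(1-\eta^{k-1})^d\ge1/2$, the set $Q'$ contains $e\setminus v$ for some $e\ni v$. Given this event, a uniformly chosen such edge is uniform among all edges through $v$. Since $Q\cup Q'$ has density at most $s+\eta$,
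\begin{equation}\label{f:local-info}
\frac{5\rho}m\ge\frac12\,\E\,\II(X_v;X_{e\setminus v}\mid X_{Q\setminus v})\ge\frac14\,\E\,\II(X_v;X_{e\setminus v}\mid X_{Q\setminus e}).
\end{equation}
The last step holds because the event $Q\cap e=\emptyset$ has probability at least $1/2$ and is independent of $Q\setminus e$.

Condition on $e$, $Q$ and $X_{Q\setminus e}$. For $v\in e$, let $x_v$ be the conditional probability that $X_v=1$. Let $D$ be the relative entropy of the conditional law of $X_e$ with respect to the product of its marginals. By the chain rule, $D\le\sum_{v\in e}\II(X_v;X_{e\setminus v})$ in this law. So \eqref{f:local-info} gives $\E D\ll\rho/m$.

Put $\theta=m^{-1/(2k)}$. If $j+1$ of the numbers $x_v$ are at least $\theta$, then the product law gives mass at least $\theta^k$ to the impossible event $|W\cap e|>j$. In that case $D\ge-\log(1-\theta^k)\ge\theta^k$. It follows that always
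$$
\sum_{v\in e}h(x_v)\le j+k\,h(\theta)\mathbf 1_A+k\theta^{-k}D,
$$
where $A$ is the event that more than $j$ of the $x_v$ are positive. On $A$, either $|L_e|>j$, or some $v\in e$ has $B_v^e\ge1$ although no edge other than $e$ blocks it visibly. By Lemma \ref{l:blocking}, $\PP(A)\le\beta+k(4\rho+d^{-2})\ll\rho$. Hence
$$
kg(2\sigma)\le kg(s)\le\E\sum_{v\in e}h(x_v)\le j+O\big(\rho\,(h(\theta)+m^{-1/2})\big)=j+o(\rho).
$$
\end{proof}

\begin{proposition}\label{p:reduction}
There is $c=c(k)>0$ such that, for every $T\ge1$,
\begin{equation}\label{f:reduction}
\frac{\log i_j(H)}n\le\frac jk+\frac1d\int_0^T\varphi-c\delta+O\Big(\frac1{Td}+\frac1{d^2}\Big).
\end{equation}
In particular, if $i_j(H)\ge2^{jn/k}$, then $\xi\ll1/d$.
\end{proposition}

\begin{proof}
We have $\HH(X)=\E\,\HH(X_{Q_{2\sigma}})+n\int_{2\sigma}^1g$. To estimate the first term, reveal $\mathcal F_{t_1}$, and then use subadditivity together with
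$$
\HH(X_v\mid\mathcal F_{t_1})\le\HH(F_v\mid\mathcal F_{t_1})+\PP(F_v=1).
$$
By \eqref{f:derivative} and Lemmas \ref{l:blocking} and \ref{l:decay},
$$
\frac1n\E\,\HH(X_{Q_{2\sigma}})\le\frac1d\int_0^{t_1}\varphi+2\sigma(\varphi(t_1)+f)
\le\frac1d\int_0^T\varphi+O\Big(\frac1{Td}\Big)+2\sigma\,\frac jk+o(\rho).
$$
By Lemma \ref{l:late}, $g\le j/k+o(\rho)$ on $[2\sigma,1]$. On the final interval of length $1/(8jk)$ we have $4(1-s^j)\le1/(2k)$, so Lemmas \ref{l:blocking} and \ref{l:late} give the better bound
$$
g(s)\le\frac jk-\frac\delta{2k}+o(\rho)+O(d^{-2}).
$$
Adding these estimates and recalling that $\rho=\delta+d^{-2}$, we obtain \eqref{f:reduction}. If $i_j(H)\ge2^{jn/k}$, then the choice $T=1$ gives $\delta\ll1/d$, and so $\xi\le2\rho\ll1/d$.
\end{proof}

\section{A lemma on Boolean random variables}\label{s:star}

The following notion models the variables $F_u$ on the edges through one vertex. A \emph{star} is a family of $\{0,1\}$-valued random variables $Y$ and $Y_{x,a}$ on a common probability space, where $x$ ranges over a finite set $\mathcal X$ and $a\in[k-1]$. Choose $x\in\mathcal X$, a pair of distinct indices $a,b\in[k-1]$, and $z_0,\dots,z_r\in\mathcal X\times[k-1]$, all uniformly and independently. Define
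$$
\xi^*=\PP\Big(Y+\sum_{a=1}^{k-1}Y_{x,a}\ne j\Big),
$$
$$
\Lambda_r=\E\,\big|\Cov(Y_{x,a},Y_{z_0}\mid Y_{z_1},\dots,Y_{z_r})\,\Cov(Y_{x,b},Y_{z_0}\mid Y_{z_1},\dots,Y_{z_r})\big|.
$$
Thus $\Lambda_r$ is small if, after $r$ random observations, a further observation is rarely correlated with two variables having the same $x$. For fixed $x$ put
$$
\psi(x)=\Var(Y)\cdot\min_a\Big(\PP(Y_{x,a}=Y)+\sum_{b\ne a}|\Cov(Y_{x,b},Y)|\Big).
$$
This vanishes exactly when $Y$ is constant, or when one $Y_{x,a}$ equals $1-Y$ and the others are uncorrelated with $Y$.

We need the Aldous--Hoover theorem in the following form; see \cite{Ald} or \cite[Chapter 7]{Kal}.

\begin{theorem}\label{t:AH}
Let $(A_{il})_{i,l\ge1}$ be a random array with values in a finite set. Suppose that its law is invariant under permutations of rows and under permutations of columns. Suppose also that any two subarrays with no common row and no common column are independent. Then the array has the law of $(\Phi(x_i,\omega_l,\zeta_{il}))_{i,l}$ for some measurable $\Phi$, where all $x_i,\omega_l,\zeta_{il}$ are independent and uniform on $[0,1]$.
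\end{theorem}

\begin{lemma}\label{l:star}
For every $\eta>0$ there is $R=R(k,\eta)$ such that every star satisfies
$$
\E_x\,\psi(x)\le\eta+R\,(\xi^*+\Lambda_0+\dots+\Lambda_R).
$$
\end{lemma}

\begin{proof}
Suppose not. Since $\psi\le k$, there is a sequence of stars with $\E_x\psi>\eta$, along which $\xi^*\to0$ and $\Lambda_r\to0$ for each $r$.

\emph{Passing to a limit.} Write $Y_{x,0}=Y$. For each star take independent uniform $x_i\in\mathcal X$ and independent sample points $\omega_l$, and put $A_{il}=(Y_{x_i,a}(\omega_l))_{0\le a<k}$. Along a subsequence these arrays converge in law, and the limit satisfies the hypotheses of Theorem \ref{t:AH}. Let $\Phi=(\Phi_a)_{0\le a<k}$ represent it, and put
$$
M_{x,a}(\omega)=\int_0^1\Phi_a(x,\omega,\zeta)\,d\zeta\in[0,1].
$$
Angle brackets will denote integration over $\omega$.

The joint law of any finite collection of the random quantities
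\begin{equation}\label{f:integrals}
\Big\langle\prod_{i\in J}Y_{x_i,a_i}\Big\rangle,\qquad J\subset\mathbb N\text{ finite},
\end{equation}
converges to the law of the same quantities with $M$ in place of $Y$. Indeed, they are bounded. By giving each factor its own column, we can write any mixed moment of them as the expectation of a product of coordinates of \emph{distinct} cells of the array. In the limit the variables $\zeta_{il}$ can then be integrated out.

Since $\xi^*\to0$, we have $\sum_{a=0}^{k-1}M_{x,a}=j$ almost everywhere. The identity $\langle Y_{x_1,0}(1-Y_{x_2,0})\rangle=0$ passes to the limit. It implies that, for almost every $x$, the function $M_{x,0}$ equals a fixed $\{0,1\}$-valued function $Y^*$ of $\omega$.

For a function $P\ge0$, consider the positive semidefinite form
$$
[U,Z]_P=\langle P\rangle\langle PUZ\rangle-\langle PU\rangle\langle PZ\rangle .
$$
In a star with $P=Y_{z_1}\cdots Y_{z_r}$, it equals $\langle P\rangle^2\Cov(U,Z\mid P=1)$. Therefore
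$$
\E\,\big|[Y_{x,a},Y_{z_0}]_P\,[Y_{x,b},Y_{z_0}]_P\big|\le\Lambda_r .
$$
The expression under the expectation is a continuous function of quantities \eqref{f:integrals}. So for all $r$, all $a\ne b$ and $a_0,\dots,a_r$ in $[k-1]$, and almost all $x,x_0,\dots,x_r$,
\begin{equation}\label{f:identity}
[M_{x,a},M_{x_0,a_0}]_P\,[M_{x,b},M_{x_0,a_0}]_P=0,\qquad P=\prod_{i=1}^rM_{x_i,a_i}.
\end{equation}

\emph{Independence.} Let $\nu$ be the law of $(M_{x,1},\dots,M_{x,k-1})$ in the separable space $L^2[0,1]^{k-1}$. On $[0,1]$-valued functions, the left side of \eqref{f:identity} is continuous in the $L^2$ norm. Hence it vanishes for every choice of $r+2$ points of the support of $\nu$, including the choice in which all of them equal one point $(M_1,\dots,M_{k-1})$. Taking $a_0=a$ gives $[M_a,M_a]_P[M_a,M_b]_P=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:factor}
\langle P\rangle\langle PM_aM_b\rangle=\langle PM_a\rangle\langle PM_b\rangle
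\end{equation}
for all $a\ne b$ and every monomial $P$ in $M_1,\dots,M_{k-1}$.

Omit those $M_a$ which vanish identically. We claim that $\langle\prod_aM_a^{\alpha_a}\rangle=\prod_a\langle M_a^{\alpha_a}\rangle>0$ for all exponents $\alpha_a\ge0$. This is trivial if at most one exponent is positive. Otherwise write the monomial as $PM_aM_b$ with $a\ne b$, and apply \eqref{f:factor} and induction on the degree. Bounded variables whose mixed moments factor are independent. Thus $M_1,\dots,M_{k-1}$ are independent.

\emph{Conclusion.} For almost every $x$, the variables $M_{x,1},\dots,M_{x,k-1}$ are therefore independent, and their sum $j-Y^*$ takes at most two values. A sum of two independent nonconstant bounded variables has at least three points in its support. So if $Y^*$ is nonconstant, then exactly one $M_{x,a}$ is nonconstant, and it differs from $-Y^*$ by a constant. As it takes values in $[0,1]$, it equals $1-Y^*$.

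The function $\psi(x)$ is continuous in the quantities $\langle Y_{x',0}\rangle$, $\langle Y_{x,a}\rangle$ and $\langle Y_{x,a}Y_{x',0}\rangle$, where $x'$ is independent of $x$. These are of the form \eqref{f:integrals}, and we have just shown that $\psi$ vanishes at their limiting values. Thus $\E_x\psi\to0$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{s:proof}

Suppose that Theorem \ref{t:inverse} fails for some $\eps>0$. Take a counterexample $H$ for each positive integer $K$. Until the end of the proof of Theorem \ref{t:inverse}, limits are taken along this sequence, so $K,d\to\infty$. Let $U$ be the union of a maximal family of pairwise disjoint $K$-dense sets. Then $|U|<n/K$, and no subset of $V\setminus U$ is $K$-dense. By Proposition \ref{p:reduction}, $\xi\to0$.

Call a choice of times $t=t(H)$ \emph{admissible} if $t$ stays in a compact subset of $(0,\infty)$ and $|\varphi'(t)|$ stays bounded. Let $N(v)$ be the set of the $(k-1)d$ neighbours of $v$. Given $\mathcal F_t$, the variables $Y=F_v$ and $F_u$, $u\in N(v)$, form a star indexed by the edges through $v$. Denote its function $\psi$ by $\psi_t(v,e)$.

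\begin{lemma}\label{l:pairs}
For admissible times, $\E\,\psi_t(v,e)\to0$.
\end{lemma}

\begin{proof}
For a multiset $\Pi$ write $c(a,z)=\Cov(F_a,F_z\mid F_\Pi)$, and for a vertex $v$ put
$$
G(v,\Pi)=\E\,|c(a,z)\,c(b,z)|.
$$
The expectation is over $F_\Pi$, a uniform edge $e\ni v$, uniform distinct vertices $a,b\in e\setminus v$, and an independent uniform $z\in N(v)$.

We first show that $\E\,G(v,\Pi_t)\to0$. Fix $\eta>0$ and let $S_z=\{a:|c(a,z)|\ge\eta\}$. The vertex $z$ is uniform in $V$. So Pinsker's inequality and \eqref{f:derivative} give
$$
\E|S_z|\le\eta^{-2}d\,|\varphi'(t)|.
$$
Hence, with probability $1-o(1)$, the set $S=(S_z\cup N(z))\setminus U$ has size at most $Kd$. In that case fewer than $d^2/K$ edges have three or more vertices in $S$. Given $z$, the vertex $v$ is uniform in $N(z)$, so $e$ equals any particular edge with probability at most $k/((k-1)d^2)\le2/d^2$. If $e$ avoids $U$ and $a,b\in S_z$, then $v,a,b\in S$. Therefore
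$$
\E\,G(v,\Pi_t)\le\eta+\frac kK+\frac2K+o(1),
$$
which proves the claim.

Now take independent uniform $z_1,\dots,z_r\in N(v)$. The number $Z$ of points of $\Pi_t$ in $N(v)$ is Poisson with mean $\lambda=(k-1)t$. For fixed $v$, the law of $\Pi_t+z_1+\dots+z_r$ has density
$$
\lambda^{-r}Z(Z-1)\cdots(Z-r+1)
$$
with respect to the law of $\Pi_t$. For fixed $r$ and admissible times, this density has bounded second moment. Since $0\le G\le1$, the Cauchy--Schwarz inequality gives
$$
\E\,G(v,\Pi_t+z_1+\dots+z_r)\to0 .
$$
The left side is the mean of $\Lambda_r$ over our stars, and the mean of $\xi^*$ is $\xi$. It remains to average the inequality of Lemma \ref{l:star}.
\end{proof}

\begin{lemma}\label{l:ode}
For admissible times,
$$
\varphi(t)\le\frac{2\mu}k+o(1)\qquad\text{and}\qquad-\varphi'(t)\ge2\varphi(t)-o(1).
$$
\end{lemma}

\begin{proof}
Consider first a law of $(F_v)_{v\in e}$ for which $\sum_{v\in e}F_v=j$ almost surely and $\psi(v,e)=0$ for every $v\in e$. Each nonconstant $F_v$ equals $1-F_a$ for some $a\in e$ and is uncorrelated with the remaining coordinates. So the nonconstant coordinates split into complementary pairs. Each pair accounts for one of the $j$ ones and one of the $k-j$ zeros. There are at most $\mu$ pairs, and thus $\sum_{v\in e}\HH(F_v)\le2\mu$.

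The set of laws on $\{0,1\}^k$ is compact. So for each $\eta>0$ there is $C_\eta$ such that every law satisfies
$$
\sum_{v\in e}\HH(F_v)\le2\mu+\eta+C_\eta\Big(\PP\Big(\sum_{v\in e}F_v\ne j\Big)+\sum_{v\in e}\psi(v,e)\Big).
$$
Averaging over $e$ and $\mathcal F_t$ and using Lemma \ref{l:pairs} proves the first assertion.

For the second, fix $0<\eta\le1/4$ and work with the law conditioned on $\mathcal F_t$. As before, $q_v$ is the probability of the less likely value of $F_v$. Put
$$
D(v)=\{u\in N(v):\PP(F_u=F_v)\le\eta\}.
$$
Call $v$ \emph{bad} if $q_v\ge\eta$ and $|D(v)|<(1-\eta)d$. A bad vertex has $\psi_t(v,e)\ge\eta^2/2$ for at least $\eta d$ edges $e$. So the expected number of bad vertices is $o(n)$. Call $v$ \emph{exceptional} if it is bad or has at least $d/2$ bad neighbours. By double counting, the expected number of exceptional vertices is also $o(n)$.

Let $v$ be a nonexceptional vertex with $q_v\ge2\eta$. Then $|D(v)|\ge(1-\eta)d$, so some $u\in D(v)$ is not bad. Since $q_u\ge q_v-\eta\ge\eta$, we also have $|D(u)|\ge(1-\eta)d$. Every $z\in D(u)$ satisfies $\PP(F_z\ne F_v)\le2\eta$. In particular, $D(u)$ and $D(v)$ are disjoint. By Fano's inequality, $\HH(F_v\mid F_z)\le h(2\eta)$ for all $z\in D(u)\cup D(v)$. Hence
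$$
\frac1d\sum_z\II(F_v;F_z)\ge2(1-\eta)\big(\HH(F_v)-h(2\eta)\big).
$$
This is trivially true also when $q_v<2\eta$. Averaging and using \eqref{f:derivative}, we obtain
$$
-\varphi'(t)\ge2(1-\eta)\big(\varphi(t)-h(2\eta)\big)-o(1).
$$
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
Fix $T\ge2$. The inequality $2\varphi(t)\le-\varphi'(t)+o(1)$ holds uniformly on $[1/T,T]$. Indeed, it is trivial where $-\varphi'(t)\ge2$, and any choice of the remaining times, along any subsequence, is admissible. By the mean value theorem there is $t_0\in[1/T,2/T]$ with $|\varphi'(t_0)|\le T$. These times are admissible too. By Lemma \ref{l:ode},
$$
\int_0^T\varphi\le\frac2T+\frac{\varphi(t_0)}2+o(1)\le\frac\mu k+\frac2T+o(1).
$$
Proposition \ref{p:reduction} now gives
$$
\frac{\log i_j(H)}n\le\frac jk+\frac{\mu+O(1/T)+o(1)}{kd}.
$$
For $T$ large in terms of $k$ and $\eps$, this contradicts \eqref{f:many}.
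\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\eps>0$ and take $K$ from Theorem \ref{t:inverse}. Suppose that $S$ is a $K$-dense set in a triangle-free $H$. From each edge with at least three vertices in $S$, choose three of them. This gives a triangle-free linear triple system with at most $Kd$ vertices and at least $d^2/K$ triples. By the theorem of Ruzsa and Szemer\'edi \cite{RS}, such a system on $N$ vertices has $o(N^2)$ triples. So for large $d$ there is no $K$-dense set, and \eqref{f:main} follows.

For the lower bound we use a construction which for $k=3$ appears in \cite{CPST}. The vertices are the $n=kd^{k-1}$ axis-parallel lines in $[d]^k$. Each point of $[d]^k$ gives the edge formed by the $k$ lines through it. This hypergraph is linear and $d$-regular. It is triangle-free, because three points that pairwise differ in exactly one coordinate lie on a common line.

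Take $\mu$ disjoint pairs of directions. Each pair partitions $[d]^k$ into $n/(kd)$ planes. In each plane choose a set of mutually parallel lines, which can be done in $2^{d+1}-1$ ways. Add an arbitrary set of lines in $j-\mu$ fixed further directions; this is possible since $j+\mu\le k$. Each point lies on at most $j$ of the chosen lines. Therefore
\begin{equation}\label{f:lower}
i_j(H)\ge(2^{d+1}-1)^{\mu n/(kd)}\,2^{(j-\mu)n/k},
\end{equation}
which is the required bound.
\end{proof}

\section{Cycles of other lengths}\label{s:cycles}

When a longer cycle is forbidden, the second term depends only on the parity of its length.

\begin{theorem}\label{t:cycles}
Fix $\ell\ge3$. As $d\to\infty$, the supremum of $n^{-1}\log i_j(H)$ over all linear $d$-regular $k$-uniform hypergraphs with no cycle of length $\ell$ equals
$$
\frac jk+\frac{\mu+o(1)}{kd}\quad\text{if $\ell$ is odd},\qquad\qquad \frac jk+\frac{o(1)}d\quad\text{if $\ell$ is even}.
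$$
\end{theorem}

\begin{proof}
Fix $K$, and let $|S|\le Kd$. Join two vertices of $S$ if they lie in a common edge of $H$. By linearity, only $O_{K,k,\ell}(d^{\ell-1})$ of the $\ell$-cycles in this graph have three vertices in one edge of $H$. Any other $\ell$-cycle would give a cycle of $H$. So the graph has $o(d^\ell)$ cycles of length $\ell$.

If $S$ were $K$-dense, the graph would have $d^2/K$ edge-disjoint triangles. By the triangle removal lemma \cite{RS} it would have $\Omega_K(d^3)$ triangles. By supersaturation \cite{ES} it would then have $\Omega_{K,\ell}(d^{3\ell})$ copies of $K_{\ell,\ell,\ell}$, and hence $\Omega_{K,\ell}(d^\ell)$ cycles of length $\ell$. Thus for large $d$ there are no $K$-dense sets, and Theorem \ref{t:inverse} gives the upper bound for odd $\ell$.

Let $\ell$ be even. Take a sequence of hypergraphs with $d\to\infty$; we may assume that $i_j(H)\ge2^{jn/k}$, so that $\xi\to0$. By supersaturation for $K_{\ell,\ell}$, the graph on $S$ has $o(d^2)$ edges. So we can let $K\to\infty$ slowly, in such a way that fewer than $d^2/K$ edges of $H$ have two or more vertices in any given set of size at most $Kd$. The first part of the proof of Lemma \ref{l:pairs}, with $U=\emptyset$ and with the pair $v,a$ in place of the triple $v,a,b$, now gives $\E|c(a,z)|\to0$ at admissible times. Sum $c(a,z)$ over $a\in e\setminus v$ and $z\in e'\setminus v$, where $e$ and $e'$ are independent random edges through $v$. Since $\xi\to0$, we get $\E\Var(F_v\mid\mathcal F_t)\to0$, and so $\varphi(t)\to0$. With $t_0$ as in the proof of Theorem \ref{t:inverse},
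$$
\int_0^T\varphi\le\frac2T+T\varphi(t_0)=\frac2T+o(1).
$$
Proposition \ref{p:reduction} gives the upper bound for even $\ell$.

For the lower bounds, put $m=\mu$ if $\ell$ is odd and $m=0$ if $\ell$ is even. Let $Z_1,\dots,Z_k$ be cyclic groups of order $d$. Let $\Gamma$ be the free product of the groups $Z_{2i-1}\times Z_{2i}$, $i\le m$, and $Z_i$, $i>2m$. A free product of finitely many finite groups is residually finite \cite{Gru}. So $\Gamma$ has a finite quotient into which the set of products of at most $\ell$ elements of $\bigcup_iZ_i$ maps injectively. In this quotient take the cosets $gZ_i$ as vertices and the sets $\{gZ_1,\dots,gZ_k\}$ as edges. The resulting hypergraph is linear, $d$-regular and $k$-partite.

A cycle of length $\ell$ in it lifts to a simple cycle in the Cayley graph of $\Gamma$, in which consecutive steps belong to different groups $Z_i$. A simple cycle in the Cayley graph of a free product stays in a coset of one factor. Its steps must therefore alternate between $Z_{2i-1}$ and $Z_{2i}$ for some $i\le m$. This is impossible if $\ell$ is odd, and also if $m=0$.

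For odd $\ell$, the cosets of $Z_{2i-1}\times Z_{2i}$ play the role of the planes in the proof of Theorem \ref{t:main}, and \eqref{f:lower} holds again. For even $\ell$, the subsets of $j$ fixed parts give $i_j(H)\ge2^{jn/k}$.
\end{proof}

\begin{remark}
Lemma \ref{l:star} is proved by compactness, so we obtain no explicit rate for the terms $o(1)$. We also do not determine the exact maximizer for a given $d$, nor the best constant for hypergraphs which do contain dense sets. For the latter, Proposition \ref{p:reduction} still applies, but Lemma \ref{l:pairs} fails, as the addition table of a group shows.
\end{remark}

\end{document}
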